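\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Chern-Simons and WZW Terms from Incompletely Localized Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the generalized WZW functional of a $D=5$ fermion with an arbitrary mass profile on an interval, for any gauge group and with all Kaluza-Klein modes retained. The anomaly-free action is a positively weighted superposition of Chern-Simons plus WZW actions on subintervals, together with explicit invariant terms of third and fourth order in $F_{5\mu}$. For every smooth profile the higher gauge modes enter the WZW term, which answers a question of Hill and Zachos. In the local theory, their coupling to the photon is governed by a probability, whose maximum is attained by strictly localized fermions.
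\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Wess-Zumino-Witten (WZW) functional \cite{WZW} left behind by a fermion that is spread over a compact fifth dimension, $0\le y\le R$, including its couplings to every Kaluza-Klein (KK) mode of the gauge field.

Hill and Zachos \cite{HZ} treated the limit of strict localization. A left-handed quark at $y=0$ and a right-handed quark at $y=R$ are joined by a Wilson line mass term, and a bulk Chern-Simons (CS) term cancels their anomalies. Integrating out the quarks gives the gauge-invariant action
\begin{equation}
S^*[0,R]=\Gamma_{WZW}+S_{CS}. \label{HZ}
\end{equation}
The nonabelian version is in \cite{Hill}. Here $\Gamma_{WZW}$ depends only on the Wilson line and the two boundary gauge fields. Ref.~\cite{HZ} ends by asking whether incompletely localized fermions can be treated in the same way, and whether the higher KK modes would then enter a generalized WZW term.

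The answer to both questions is yes. For any smooth bulk mass $M(y)$, and any representation of a compact gauge group, we find
\begin{equation}
S=\int\! dy\,dy'\,P(y,y')\,S^*[y,y']+S_3+S_4 . \label{intro}
\end{equation}
$S^*[y,y']$ is the action (\ref{HZ}) with the two branes moved to $y$ and $y'$. The weight $P\ge0$ is the squared chirality-flipping propagator, integrated over $p^2$. The terms $S_3$ and $S_4$ are gauge invariant, and begin at third and fourth order in $F_{5\mu}$. All three are given explicitly in eq.~(\ref{main}). As in \cite{HZ}, we compute the part of the action which contains $\epsilon^{\mu\nu\rho\sigma}$ and survives when the $D=4$ fermions are heavy. We make no expansion in the dependence on $y$ or in the width of the fermion profile.

Eq.~(\ref{intro}) has three consequences. (I) The WZW term of the chiral lagrangian, which involves two gauge fields and the mesons, receives no correction for any profile. (II) The further KK modes are never inert. They couple to the photon through a form factor $k(y_1,y_2)$ which equals $1$ in the model of \cite{HZ}, but tends to $\frac12$ at short separation for every smooth profile. (III) When the fermion action is local in $y$, $k$ is a probability, so $0\le k\le 1$. Both bounds are sharp.

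It is well established that the {\em anomaly} of a bulk fermion is independent of its profile \cite{ACG,Hosotani,HMS}. Anomaly matching then fixes the WZW term up to gauge-invariant additions \cite{Gripaios}, and the $\eta$ invariant gives the phase of the determinant when the bulk mass is very large \cite{WY}. These arguments leave the invariant additions at finite mass undetermined. The structure of inflow \cite{CH} across a defect of finite width has been studied for abelian fields in \cite{width}. In deconstruction, the local CS term arises as a sum of nearest-neighbor WZW terms \cite{SS,Hor}. Bai, Burdman and Hill \cite{BBH} noted that for general bulk masses the continuum limit contains terms nonlocal in $y$, and treated limiting cases. Eq.~(\ref{intro}) supplies such terms in full for the interval considered here.

The closest general calculation is that of Salcedo \cite{Salcedo}, who obtained the leading abnormal-parity action of finitely many $D=4$ fermions as a function of their mass matrix. Our formula for a finite chain is necessarily equivalent to a specialization of his. What is new is its decomposition into the actions (\ref{HZ}), which allows the infinite tower to be summed, together with the continuum limit and the properties of $k$.

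Section II collects what we need of the localized model. Section III derives eq.~(\ref{intro}), Section IV extracts the KK couplings, and Section V discusses implications.

\section{The Model with Fermions on the Branes}

We use antihermitian gauge fields and $D=4$ form notation, with $F=dB+B^2$. The bracket $[X,X']=XX'-X'X$ is used for one-forms too. Fields are smooth, topologically trivial, and decay at large $x$.

Since the total action is gauge invariant, we follow \cite{HZ} in passing to the axial gauge. The field is then a family of $D=4$ connections $B(y)$, all Wilson lines equal $1$, and $\partial_yB_\mu=F_{5\mu}$. The mesons are contained in $B(y)$. Only $y$-independent gauge transformations remain.

Consider one massive Dirac fermion whose left and right components couple to $B$ and $B'$. In the left-right form of the anomaly, it induces minus the Bardeen counterterm \cite{Bardeen,HZ,Hill},
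\begin{align}
\Gamma_0(B,B')&=\kappa\!\int\!\Big\{\tr\,(dB+dB')[B,B']+q(B,B')\Big\},\nonumber\\
q(B,B')&=\tr\big(B^3B'-B'^3B+\tfrac12BB'BB'\big), \label{G0}
\end{align}
with $\kappa=i/48\pi^2$. This is $\Gamma_{WZW}$ in the axial gauge. Its gauge variation is ${\cal A}(B)-{\cal A}(B')$, where ${\cal A}$ is the consistent anomaly of a left-handed fermion. The CS term between $y$ and $y'$ is
\begin{equation}
S_{CS}[y,y']=-\kappa\!\int\!\!\int_y^{y'}\!\!dz\,\tr\big(2dB[B,\partial_zB]+3B^3\partial_zB\big). \label{CS}
\end{equation}
For $U(1)$, the replacement $B\to iB$ gives the expressions of \cite{HZ}. The sum
\begin{equation}
S^*[y,y']=\Gamma_0\big(B(y),B(y')\big)+S_{CS}[y,y']
\end{equation}
is gauge invariant and odd under $y\leftrightarrow y'$.

We need two properties of $S^*$. First, suppose that $B(z)$ runs along a straight line, $B+tX$ with $0\le t\le1$. The integral in (\ref{CS}) gives
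\begin{equation}
\tr\big\{(2dB+dX)[B,X]+3B^3X+\tfrac32(BX)^2+BX^3\big\},
\end{equation}
which is also the integrand of $\Gamma_0(B,B+X)$. Thus $S^*$ vanishes on straight lines. Second, it follows that $S^*[y,y']$ has no term linear in $y'-y$ for any smooth $B(z)$. Being odd, it obeys
\begin{equation}
S^*[y,y']=O(|y'-y|^3). \label{cubic}
\end{equation}

\section{Holographic Origins of the Generalized WZW Term}

\subsection{The Setup}

Take a $D=5$ Dirac fermion with $\psi_R(0)=0$ and $\psi_L(R)=0$. In the axial gauge it is a $D=4$ fermion whose mass matrix acts on $(\psi_L(y),\psi_R(y))$ as
\begin{equation}
\M=\begin{pmatrix}0&-\partial_y+M+m\\ \partial_y+M+m^T&0\end{pmatrix}. \label{Mcont}
\end{equation}
The profile $M(y)$ is real and smooth, and may change sign. For constant $M\gg1/R$, the light modes fall off from the two boundaries as $e^{-My}$ and $e^{-M(R-y)}$. A warp factor, in conformal coordinates, can be scaled out of $\psi$ and merely multiplies $M(y)$.

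The operator $m$ has a real continuous kernel $m(y,y')$. It is a smeared version of the Wilson line mass term of \cite{HZ}, and allows the lightest fermion to be made heavy. The local theory has $m=0$. We assume that $\M$ has no zero eigenvalue, which is automatic for $m=0$.

To regulate the tower we discretize $y$, as for domain wall fermions \cite{DWF}, and keep $x$ continuous. There are $2N$ Weyl fermions $\psi_a$, with chiralities and positions
\begin{equation}
\chi_a=(-1)^{a-1},\qquad y_a=\varepsilon\lfloor a/2\rfloor,\qquad \varepsilon=R/N .
\end{equation}
Odd sites are left-handed, and $\psi_a$ couples to $B_a=B(y_a)$. The mass matrix is real and symmetric, with
\begin{equation}
\M_{2j-1,2j}=-\frac1\varepsilon,\qquad \M_{2j,2j+1}=\frac1\varepsilon+M(y_{2j}), \label{Mlat}
\end{equation}
to which we add $\varepsilon\, m(y_a,y_b)$ for $a$ odd and $b$ even. The case $N=1$ is the model of \cite{HZ}. Until Section III\,F, we use only that $\M$ is real, symmetric, invertible, and anticommutes with $\chi={\rm diag}(\chi_a)$.

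Let $\Gamma$ be the part of the fermion effective action which contains $\epsilon^{\mu\nu\rho\sigma}$ and has dimension four, counting $\partial_\mu$ and $B_\mu$ as one each. It is a sum of terms $\tr dB_aB_bB_c$ and $\tr B_aB_bB_cB_d$, with coefficients independent of the gauge group. The other $\epsilon$ terms are suppressed by inverse powers of the fermion masses.

The result is expressed through the symmetric matrices
\begin{equation}
G=(\M+p\chi)^{-1},\qquad H=G-2p\chi G^2+p^2G^3,
\end{equation}
where $p\ge0$ is the magnitude of the Euclidean loop momentum. Define
\begin{align}
P_{ab}&=\tfrac12(1-\chi_a\chi_b)\int_0^\infty\!2p\,dp\;G_{ab}^2, \label{P}\\
w_{abc}&=2\int_0^\infty\!p^2dp\;G_{ab}G_{bc}H_{ca}, \label{w}\\
K_{abcd}&=\tfrac34(\chi_a-\chi_b+\chi_c-\chi_d)\nonumber\\
&\qquad\times\int_0^\infty\!p^3dp\;G_{ab}G_{bc}G_{cd}G_{da}. \label{K}
\end{align}
At large $p$, $G=\chi/p+O(p^{-2})$. The entries of $H$ are $O(p^{-2})$ between opposite chiralities and $O(p^{-3})$ otherwise. A closed loop has an even number of chirality flips, so all three integrals converge.

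\subsection{Anomalies}

We use the left-right form of the anomaly, as in \cite{HZ}. This preserves independent rigid rotations of the $2N$ Weyl fields, with $\M$ treated as a spurion.

There is then no ambiguity in $\Gamma$. Any counterterm would be a mass-independent single trace with this rigid invariance, and so would contain only one of the $B_a$. But $\tr B_a^4$ vanishes, while $\tr dB_aB_a^2$ and $\tr dB_adB_a$ are total derivatives.

Under the residual gauge transformations,
\begin{equation}
\delta\Gamma=\sum_a\chi_a{\cal A}(B_a)={\cal A}(B(0))-{\cal A}(B(R)), \label{anom}
\end{equation}
because each interior position carries one fermion of either chirality. The same cancellation holds for $y$-dependent transformations. Hence
\begin{equation}
S=\Gamma+S_{CS}[0,R]
\end{equation}
is gauge invariant, with the same CS term as in \cite{HZ}.

\subsection{The Box Graph}

The quartic term of $\Gamma$ can be computed with constant $B_a$. Write
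\begin{equation}
\rho=G^2=(\M^2+p^2)^{-1},\qquad G=(\M+p\chi)\rho .
\end{equation}
The free Euclidean propagator is $(\M-i\sla p)\rho$. Its $ab$ entry is $G_{ab}$ for opposite chiralities, and $-i\chi_a\sla n\,G_{ab}$ for equal ones, where $n^\mu=p^\mu/p$. Averaging over $n$ gives
\begin{equation}
\langle\sla n\gamma^\mu\sla n\rangle=-\tfrac12\gamma^\mu,\qquad
\langle\sla n\gamma^{[\mu}\gamma^{\nu]}\sla n\rangle=0 .
\end{equation}

Consider a loop through the sites $a,b,c,d$, and measure its $\epsilon$ part in units of $\tr\gamma_5\gamma^\mu\gamma^\nu\gamma^\lambda\gamma^\sigma$. The chiral projector supplies a factor $\chi_a$. There are four cases.
\begin{itemize}
\item If the chiralities alternate, no $\sla n$ appears, and the weight is $\chi_a$.
\item If exactly three agree, two $\sla n$'s enclose one vertex. The weight is $\frac12\chi_a$, except when that vertex is $a$. In that case one $\sla n$ must pass $\gamma_5$, giving $-\frac12\chi_a$.
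\item For the pattern $LLRR$ the two $\sla n$'s enclose two vertices, and the weight is zero.
\item If all four agree, use $\sla n\gamma^\nu\sla n=2n^\nu\sla n-\gamma^\nu$ twice. The weight is proportional to $1-\frac12-\frac12=0$.
\end{itemize}
In every case the weight equals $\frac14(\chi_a-\chi_b+\chi_c-\chi_d)$.

The logarithm, projector, Dirac trace and momentum measure contribute $\frac14\cdot\frac12\cdot4\cdot(8\pi^2)^{-1}=3|\kappa|$. The quartic term of $\Gamma$ is therefore $\kappa\int{\cal Q}$, with
\begin{equation}
{\cal Q}=\sum K_{abcd}\tr B_aB_bB_cB_d . \label{Q}
\end{equation}
For $N=1$ the integrals give ${\cal Q}=q(B_1,B_2)$. This checks the normalization, and fixes the orientation convention to be that of eq.~(\ref{G0}).

\subsection{Three Sum Rules}

A dot denotes $\partial_p$. We use
\begin{gather}
\dot G=-G\chi G,\qquad \chi G+G\chi=2p\rho,\nonumber\\
\partial_p(p^2\rho)=2p\M^2\rho^2, \label{ids}\\
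H=2\M\rho-\M^2\rho\,G=-\tfrac12\big(p\dot G+3p\chi\rho-2G\big). \nonumber
\end{gather}

The chirality-flipping part of $G$ is $\M\rho$. Therefore
\begin{equation}
\sum_bP_{ab}=\int_0^\infty\!2p\,dp\,(\M^2\rho^2)_{aa}=\big[p^2\rho_{aa}\big]_0^\infty=1 . \label{sr1}
\end{equation}
Thus $P$ is doubly stochastic.

Next let $u_{abc}=w_{abc}-w_{acb}$. Summing on $b$ gives
\begin{equation}
\sum_bu_{abc}=2\int\!p^2dp\,\big[\rho_{ac}H_{ac}-G_{ac}(GH)_{ca}\big],
\end{equation}
where $GH=\M^2\rho^2+2p\chi\M\rho^2$. For $\chi_a=\chi_c$ the right side is $-\chi_a\int dp\,\partial_p(p^2\rho_{ac})^2=-\chi_a\delta_{ac}$. For $\chi_a\ne\chi_c$ it is $-\chi_a\int p^2dp\,\partial_pG_{ac}^2$, which we integrate by parts. Hence
\begin{equation}
\sum_bu_{abc}=\chi_aP_{ac}\qquad(a\ne c). \label{sr2}
\end{equation}

Finally, set $\Pi=G_{ab}G_{bc}G_{ca}$ and $s_{ab}=\chi_a\chi_b$. The first line of (\ref{ids}) gives
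\begin{align}
4\sum_dK_{dabc}=\int\!p^2dp\,\big[&-3pG_{ab}G_{bc}\dot G_{ca}\nonumber\\
&+\tfrac32(s_{ab}+s_{bc}-2s_{ca}-2)\Pi\big],
\end{align}
while the last line gives
\begin{equation}
w_{abc}=-\!\int\!p^2dp\,\big[pG_{ab}G_{bc}\dot G_{ca}+\tfrac12(3s_{ca}-1)\Pi\big].
\end{equation}
The first of these differs from $2w_{abc}-w_{bca}-w_{cab}$ by $-\int dp\,\partial_p(p^3\Pi)$. Evaluating this surface term,
\begin{equation}
4\sum_dK_{dabc}=2w_{abc}-w_{bca}-w_{cab}-\chi_a\delta_{ab}\delta_{bc}. \label{sr3}
\end{equation}

\subsection{Derivation of the Generalized WZW Term}

Our strategy is to build a functional with the anomaly (\ref{anom}) and the quartic term (\ref{Q}), and then show that there is only one. The differences
\begin{equation}
X_{ab}=B_a-B_b=\int_{y_b}^{y_a}\!dy\,F_{5\mu}dx^\mu
\end{equation}
transform covariantly, and so does
\begin{equation}
\Delta_{abc}=[X_{ba},X_{ca}]=[B_a,B_b]+[B_b,B_c]+[B_c,B_a].
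\end{equation}
Let $\sum'$ denote a sum over $a$ odd and $b$ even, and consider
\begin{align}
\Gamma'={}&{\sum}'P_{ab}\,\Gamma_0(B_a,B_b)\nonumber\\
&+\kappa\!\int\!\Big(\sum w_{abc}\tr F_a\Delta_{abc}+{\cal R}\Big), \label{trial}\\
{\cal R}={}&{\cal Q}-{\sum}'P_{ab}\,q(B_a,B_b)-{\cal W},\nonumber\\
{\cal W}={}&\sum w_{abc}\tr B_a^2\Delta_{abc}.\nonumber
\end{align}
By construction, the quartic term of $\Gamma'$ is $\kappa\int{\cal Q}$. By (\ref{sr1}), its first line has the anomaly (\ref{anom}). The $w$ term is gauge invariant.

To see that ${\cal R}$ is also invariant, shift every $B_a$ by the same infinitesimal matrix one-form $\xi$. Put $J(B,B')=B^2B'-2BB'B+B'B^2$. Cyclicity of the trace gives
\begin{align}
\delta{\cal Q}&=4\sum K_{dabc}\tr\xi B_aB_bB_c,\\
\delta q&=\tr\xi\big(J(B,B')-J(B',B)-B^3+B'^3\big),\nonumber\\
\delta{\cal W}&=\sum w_{abc}\tr\xi\,(B_a\Delta_{abc}-\Delta_{abc}B_a).\nonumber
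\end{align}
Eq.~(\ref{sr2}) implies
\begin{equation}
\sum_{b,c}w_{abc}\Delta_{abc}=\sum_{b,c}u_{abc}B_bB_c-\sum_c\chi_aP_{ac}[B_a,B_c].
\end{equation}
Since $w_{abc}=w_{cba}$, we obtain
\begin{align}
\delta{\cal W}={}&\sum(2w_{abc}-w_{bca}-w_{cab})\tr\xi B_aB_bB_c\nonumber\\
&-\sum\chi_aP_{ac}\tr\xi J(B_a,B_c).
\end{align}
The $J$ terms cancel against those of $\sum'P\,\delta q$. By (\ref{sr1}), the rest of $\sum'P\,\delta q$ is $-\sum\chi_a\tr\xi B_a^3$. Eq.~(\ref{sr3}) now states precisely that $\delta{\cal R}=0$. So ${\cal R}$ depends only on the $X_{ab}$, and is gauge invariant.

It follows that $\Gamma-\Gamma'$ is gauge invariant and has the form $\sum v_{abc}\int\tr dB_aB_bB_c$. Under $\delta B=d\lambda+[B,\lambda]$, the part of its variation cubic in $B$ is
\begin{equation}
-\sum(v_{abc}-v_{cab})\int\tr d\lambda\,B_aB_bB_c .
\end{equation}
The three-form multiplying $d\lambda$ must be closed for all $B_a$. It must remain closed when all $B_a$ are multiplied by an arbitrary function, so it vanishes. The coefficients are independent of the group, and for $U(n)$ with $n\ge4$ the products $B_aB_bB_c$ are linearly independent. Hence $v_{abc}$ is cyclically symmetric. But then the integrand is $\frac13d\sum v_{abc}\tr B_aB_bB_c$, and $\Gamma=\Gamma'$.

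It remains to write ${\cal R}$ in covariant form. Let ${\cal R}=\sum r_{abcd}\tr B_aB_bB_cB_d$, with $r$ odd under cyclic shifts. Shift invariance says that the sum of $r$ over any one index vanishes. Each of the three pieces of ${\cal R}$ is unchanged when the first and third factors in every trace are interchanged. So $r$ is symmetric in $a,c$, and therefore also in $b,d$.

Now expand $\sum r_{abcd}\tr(X_{ac}X_{bd})^2$. Every term that omits one of the four labels sums to zero, and each of the remaining four terms gives ${\cal R}$. Within ${\cal R}$ we may thus replace
\begin{equation}
\tr B_aB_bB_cB_d\;\to\;\tfrac14\tr(X_{ac}X_{bd})^2 .
\end{equation}
This sends $q$ to zero and $\tr B_a^2\Delta_{abc}$ to $\frac12\tr(X_{ba}X_{ca})^2$. Also, by the symmetry of $w$, we may replace $F_a$ in (\ref{trial}) by $\frac12(F_a-F_c)$.

Lastly, the CS term is additive over intervals. Eq.~(\ref{sr1}) therefore gives $\sum'P_{ab}S_{CS}[y_a,y_b]=S_{CS}[0,R]$. Collecting terms, we arrive at the main result,
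\begin{align}
S={}&{\sum}'P_{ab}\,S^*[y_a,y_b]+S_3+S_4, \label{main}\\
S_3={}&\frac\kappa2\sum w_{abc}\!\int\!\tr\Big\{(F_a-F_c)[X_{ba},X_{ca}]\nonumber\\
&\hspace{3.3cm}-(X_{ba}X_{ca})^2\Big\},\nonumber\\
S_4={}&\frac\kappa4\sum K_{abcd}\!\int\!\tr(X_{ac}X_{bd})^2 .\nonumber
\end{align}
Every summand is separately gauge invariant. In a general gauge, $S^*[y_a,y_b]$ contains the gauged WZW term of the Wilson line from $y_a$ to $y_b$, and the factors in $S_3$ and $S_4$ are joined by Wilson lines. For $N=1$ we have $P_{12}=1$ and $S_3=S_4=0$, and we recover eq.~(\ref{HZ}).

\subsection{The Continuum Limit}

We now show that (\ref{main}) converges as $N\to\infty$, with no subtraction. The limit is the same formula, with each site sum replaced by $\int dy$ and a sum over chirality, and with $G$ the Green function built from (\ref{Mcont}).

For $m=0$ this Green function follows from two solutions of ordinary differential equations,
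\begin{align}
u_L'&=-Mu_L+pu_R,& u_R'&=Mu_R+pu_L,\nonumber\\
v_L'&=-Mv_L-pv_R,& v_R'&=Mv_R-pv_L, \label{ode}
\end{align}
with $u(0)=(1,0)$ and $v(R)=(0,1)$. All components are nonnegative, and $\Omega=u_Lv_R+u_Rv_L>0$ is constant. For $y<y'$,
\begin{equation}
G(y,y')=\frac1\Omega\begin{pmatrix}u_L(y)\\u_R(y)\end{pmatrix}\big(v_L(y'),\,-v_R(y')\big), \label{green}
\end{equation}
and $G(y',y)=G(y,y')^T$.

The lattice matrix $G_{ab}/\varepsilon$ has the same form, with $u$ and $v$ given by a one-step difference scheme for (\ref{ode}). Regarded as a step-function kernel, it converges to (\ref{green}) in the Hilbert-Schmidt norm $\|\cdot\|_2$, uniformly for bounded $p$. The identity $G=(1+G_0m)^{-1}G_0$ extends this to $m\neq0$, where $G_0$ is the $m=0$ Green function and $m$ stands for its contribution to $\M$. At fixed $p$, each sum in (\ref{main}) is a cyclic product of such kernels with a bounded weight. It therefore converges, and we need only control large $p$.

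For $M=m=0$ the lattice eigenvalues are $\pm(2/\varepsilon)\sin[(2j-1)\pi/(4N+2)]$, with $1\le j\le N$. Their moduli exceed $2j/3R$, so $\|G\|_2^2\le C/p$. Here and below, $C$ is independent of $N$. The same bound holds at large $p$ when the bounded perturbations $M$ and $m$ are restored.

Let $Y={\rm diag}(y_a)$. The operator norm of $[Y,\M]$ and the Hilbert-Schmidt norm of $[Y,[Y,\M]]$ are bounded uniformly in $N$. Using $\|G\|\le1/p$ and $[Y,G]=-G[Y,\M]G$, we find
\begin{gather}
\|G\|_2\le Cp^{-1/2},\qquad \|[Y,G]\|_2\le Cp^{-3/2},\nonumber\\
\|[Y,[Y,G]]\|_2\le Cp^{-2}. \label{bounds}
\end{gather}
By the Leibniz rule, $H$ obeys the same bounds.

Let $\ell$ be the diameter of the set of positions in a summand of (\ref{main}). The field-dependent factors are $O(\ell^3)$ in the first term, by (\ref{cubic}). They are $O(\ell^3)$ in $S_3$ and $O(\ell^4)$ in $S_4$. A closed loop with at most four vertices has at least two links of length $\ge\ell/3$. We may therefore distribute the powers of $\ell$ over two propagators, as $(1,2)$ or $(2,2)$.

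A cyclic sum of absolute values is at most the product of the Hilbert-Schmidt norms. The three $p$ integrands are thus bounded by constants times
\begin{gather}
p\cdot p^{-3/2}p^{-2},\qquad p^2\cdot p^{-3/2}p^{-2}p^{-1/2},\nonumber\\
p^3\cdot p^{-2}p^{-2}p^{-1/2}p^{-1/2}.
\end{gather}
All are integrable at infinity. Dominated convergence establishes eq.~(\ref{intro}), with absolutely convergent integrals.

\section{Couplings of the KK Modes}

\subsection{A Form Factor}

Write $\Gamma=\Gamma_{WZW}+\Gamma_{KK}$, so that
\begin{equation}
\Gamma_{KK}=S-S^*[0,R]
\end{equation}
is the gauge-invariant correction due to incomplete localization.

The chiral lagrangian corresponds to the configurations
\begin{equation}
B(y)=B(0)+f(y)\big(B(R)-B(0)\big), \label{line}
\end{equation}
for any smooth $f$ with $f(0)=0$ and $f(R)=1$. These lie on a straight line, so every $S^*[y,y']$ vanishes. All $X_{ab}$ are multiples of one form $X$, and $[X,X]=0=\tr X^4$, so $S_3=S_4=0$. Thus $\Gamma=\Gamma_{WZW}$ on (\ref{line}), for every profile. This is statement (I).

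To see the other modes, specialize to $U(1)$ with real fields, and add a $y$-independent photon $V$ to $B(y)$. The terms $S_3$ and $S_4$ involve only differences, and do not depend on $V$. After an integration by parts in $x$, eqs.~(\ref{G0}) and (\ref{CS}) show that $S^*[y,y']$ changes by
\begin{equation}
\frac1{8\pi^2}\int dV\Big(B(y)B(y')-\int_y^{y'}\!dz\,B\,\partial_zB\Big).
\end{equation}
With $E=\partial_yB$, the bracket is $-\int E(y_1)E(y_2)$, taken over $y<y_1<y_2<y'$. The entire dependence of $S$ on the photon is therefore
\begin{equation}
S_V=-\frac1{8\pi^2}\!\int\! dV\!\!\int_{y_1<y_2}\!\!\!\!dy_1dy_2\;k(y_1,y_2)E(y_1)E(y_2), \label{SV}
\end{equation}
where
\begin{equation}
k(y_1,y_2)=\sum_{y_a<y_1,\;y_b>y_2}\chi_aP_{ab}. \label{k}
\end{equation}
The model of \cite{HZ} has $k=1$. For $y_1<y_2$, the weight in (\ref{k}) is $O(\ell^3)$, so $k$ has a continuum limit by the argument of Section III\,F.

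\subsection{A Sharp Bound}

Let $m=0$. We show that $P_{ab}$ is the probability that $a$ is joined to $b$ in a random {\em noncrossing} pairing of the sites.

Cover the chain by monomers of weight $p$, and by dimers $(j,j+1)$ of weight $\M_{j,j+1}^2$. Let $Z_{i,j}$ be the partition function on the sites $i,\dots,j$. It obeys the same recursion as the modulus of the corresponding tridiagonal minor of $\M+p\chi$. Cramer's rule gives, for $a<b$,
\begin{equation}
|G_{ab}|=\frac{Z_{1,a-1}Z_{b+1,2N}}{Z_{1,2N}}\prod_{j=a}^{b-1}|\M_{j,j+1}| . \label{cramer}
\end{equation}

We use the standard device of superposing two independent coverings $\sigma$ and $\sigma'$ \cite{dimers}. For $b-a$ odd, let ${\cal E}_{ab}$ be the event that $a$ and $b$ are consecutive monomers of $\sigma$, while $\sigma'$ contains the dimers $(a,a+1),(a+2,a+3),\dots,(b-1,b)$. Let $\pi_{ab}$ be the probability of this condition on $\sigma'$. Multiplying the probabilities for the two copies and using (\ref{cramer}),
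\begin{equation}
{\rm Prob}({\cal E}_{ab})=p^2G_{ab}^2 .
\end{equation}

Exchanging $\sigma$ and $\sigma'$ on $[a,b]$ preserves weights. It maps ${\cal E}_{ab}$ onto the event ${\cal E}'_{ab}$ in which the roles of the copies are reversed. It also turns $\sigma$ into a covering $\sigma^{ab}$, with the monomers at $a$ and $b$ removed.

The superposition consists of doubled monomers, doubled dimers and alternating paths. Only paths with an odd number of dimers change the monomer number $n$ between the copies. Hence $n(\sigma)-n(\sigma')=2\sum(1_{{\cal E}_{ab}}-1_{{\cal E}'_{ab}})$. With $\tau=-\ln p$, any observable ${\cal O}$ satisfies
\begin{align}
\frac{d\langle {\cal O}\rangle}{d\tau}&=-\big\langle {\cal O}(\sigma)\,[n(\sigma)-n(\sigma')]\big\rangle\nonumber\\
&=2\sum_{a<b}\big\langle1_{{\cal E}_{ab}}\,[{\cal O}(\sigma^{ab})-{\cal O}(\sigma)]\big\rangle .
\end{align}

This is the master equation of a Markov process in which consecutive monomers $a,b$ annihilate at the rate $2\pi_{ab}$. The rates are $O(p^{-2})$ at large $p$, so the process can be started at $p=\infty$, where every site is a monomer. At $p=0$ no monomer remains.

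Join each site by an arc to the site with which it annihilates. Only consecutive monomers annihilate, so the arcs do not cross. The probability of the arc $(a,b)$ is
\begin{equation}
\int d\tau\;2p^2G_{ab}^2=P_{ab},
\end{equation}
as claimed. (The process resembles the decimation of random spin chains \cite{DM}, but here it is exact.)

The arcs which span $[y_1,y_2]$ are nested. The sites to the left of the outermost one are paired among themselves, and so are the sites between two successive left endpoints. The left endpoints therefore have $\chi_a=+,-,+,\dots$, in order. Eq.~(\ref{k}) becomes
\begin{equation}
k={\rm Prob}\big(\text{an odd number of arcs span }[y_1,y_2]\big).
\end{equation}
Consequently, for every profile $M(y)$,
\begin{equation}
0\le k(y_1,y_2)\le1 , \label{bound}
\end{equation}
both on the chain and in the continuum limit.

\subsection{Short Separations}

In the continuum, with $m=0$, the $y$ integrals in (\ref{k}) can be done exactly. Eq.~(\ref{ode}) implies
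\begin{align}
(u_Lu_R)'&=p\,(u_L^2+u_R^2),\nonumber\\
(u_L\dot u_R-u_R\dot u_L)'&=u_L^2-u_R^2 .
\end{align}
Set $r=u_R/u_L$ at $y_1$ and $t=v_L/v_R$ at $y_2$. Then
\begin{equation}
\int_0^{y_1}\!u_{L,R}^2\,dy=\tfrac12u_L^2(y_1)\Big(\frac rp\pm\dot r\Big),
\end{equation}
and likewise for $v_{R,L}$ on $[y_2,R]$, with $t$ in place of $r$. Inserting (\ref{green}) in (\ref{k}) leaves a single integral,
\begin{equation}
k(y_1,y_2)=\int_0^\infty\!dp\,\Big(\frac{u_L(y_1)v_R(y_2)}{\Omega}\Big)^2\partial_p(rt). \label{kexact}
\end{equation}

The bracket is at most $u_L(y_1)/u_L(y_2)\le\exp\int|M|dy$. The Riccati equation $r'=p(1-r^2)+2Mr$ gives $r=1+O(1/p)+O(e^{-py})$. Combining this with $u_L'/u_L=pr-M$ and
\begin{equation}
\dot r(y)=\int_0^y\!dz\,\big(1-r^2(z)\big)\frac{u_L^2(z)}{u_L^2(y)},
\end{equation}
we find $\dot r=O(p^{-2})$ away from $y=0$. The same holds for $t$ away from $y=R$.

We may thus let $y_1,y_2\to y\in(0,R)$ under the integral. The bracket becomes $1/(1+rt)$, and $rt$ goes from $0$ to $1$. Hence
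\begin{equation}
k(y,y)=\int_0^1\frac{d(rt)}{(1+rt)^2}=\frac12 . \label{half}
\end{equation}

The bilocal mass does not change this value. We have $\|G-G_0\|_2\le Cp^{-2}$, so the change in $P$ is absolutely integrable, and the change in $k$ is continuous up to $y_1=y_2$. Let $\theta$ project onto $[0,y]$. In (\ref{k}) we may then sum over all $b$, since pairs with both members in $[0,y]$ cancel. As in (\ref{sr1}), the change in $k(y,y)$ is
\begin{equation}
\lim_{p\to\infty}p^2\Tr\,\theta\chi\,(G^2-G_0^2).
\end{equation}
This vanishes, because the expression is $O(p^{-1/2})$.

The half in (\ref{half}) is the counterpart, on the interval, of the half-integer CS level of a bulk fermion \cite{Redlich,ACG}. Since $\Gamma_{KK}$ contains (\ref{SV}) with $k-1$ in place of $k$, it is nonzero for every smooth profile. This is statement (II).

\subsection{A Constant Bulk Mass}

Take $M$ constant and $m=0$, and define
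\begin{equation}
\omega=\sqrt{p^2+M^2},\qquad\eta=\frac{\omega-M}{\omega+M},\qquad\zeta=\eta e^{2\omega R}.
\end{equation}
For $y<y'$, put $\delta=y'-y$ and $\bar y=R-y'$. Eq.~(\ref{green}) gives
\begin{align}
|G_{LR}|&=\frac{e^{\omega\delta}+\zeta e^{-\omega\delta}(\eta+e^{-2\omega y}+e^{-2\omega\bar y})}{(1+\eta)(1+\zeta)},\nonumber\\
|G_{RL}|&=\frac{\zeta e^{-\omega\delta}(1-e^{-2\omega y})(1-e^{-2\omega\bar y})}{(1+\eta)(1+\zeta)} . \label{flat}
\end{align}

Let $M>0$. Using $\zeta$ as the integration variable, the square of the $e^{\omega\delta}$ term contributes to $P$ the amount
\begin{equation}
\int_0^\infty\!\!\frac{d\zeta}{(1+\zeta)^2}\,\frac{(\omega+M)^4}{16\omega^3(M+p^2R)}\;4\omega^2e^{-2\omega(y+\bar y)} .
\end{equation}
The middle factor is at most $1$ for $MR\ge\frac12$. At fixed $\zeta$ it tends to $1$ as $MR\to\infty$, while $\omega/M\to1$. This contribution therefore approaches the normalized density
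\begin{equation}
4M^2e^{-2M(y+\bar y)} \label{light}
\end{equation}
of the two light modes. The cross term is bounded by $6\int dp^2/(1+\zeta)=O(M^2e^{-MR})$. The other terms are bounded by $9\int dp^2e^{-2\omega\delta}$, and have range $1/M$.

So $k\to1$ as $M\to+\infty$, at fixed $0<y_1<y_2<R$, and the model of \cite{HZ} is recovered. For $M<0$ we have $\eta\ge1$, and both propagators in (\ref{flat}) are $O(e^{-\omega\delta})$. Hence $k\to0$ as $M\to-\infty$. Both bounds in (\ref{bound}) are thus sharp, which completes statement (III).

As an application, take a constant $A_5=\phi/R$ and one KK vector $B_n$, with profile $f=\cos M_ny$ and mass $M_n=n\pi/R$. Then $E=-d\phi/R+f'B_n$. Eq.~(\ref{SV}) contains the analog of the $\omega\pi^0\gamma$ vertex,
\begin{equation}
\frac{g_n}{4\pi^2}\int dV\,d\phi\,B_n,\qquad g_n=\frac1{2R}\int\! dy\,dy'\,P\,\Sigma ,
\end{equation}
where $\Sigma=(y'-y)[f(y)+f(y')]-2\int_y^{y'}\!f$. Strict localization gives $g_n=1$ for all even $n>0$, however heavy the mode.

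Now let $R\to\infty$ at fixed $M>0$ and $M_n>0$, with $n$ even. The function $\Sigma$ is $\cos[M_n(y+y')/2]$ times a function of $\delta$ which is $O(\delta^3)$. The short-range part of $P$ depends on $\delta$ alone, up to terms with a factor $e^{-2\omega y}$ or $e^{-2\omega\bar y}$. Its integral against $\Sigma$ thus stays bounded, and drops out of $g_n$. Only (\ref{light}) remains, and
\begin{equation}
g_n\;\to\;\frac{4M^2}{4M^2+M_n^2}.
\end{equation}
The coupling found with strict localization applies to modes with $M_n\ll2M$, and is cut off for heavier ones.

\section{Implications}

The holographic mechanism of \cite{HZ} survives incomplete localization in a definite form. A bulk fermion acts like an ensemble of brane fermion pairs, each with its own WZW term and its own slab of CS term. Because the weights are doubly stochastic, the slabs add up to the single quantized CS term, and the WZW terms add up to the usual boundary anomalies. The ensemble accounts for the action through second order in $F_{5\mu}$, and for the entire coupling of an abelian zero mode.

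The higher KK modes enter through invariant terms of the kind familiar from hidden local symmetry \cite{HLS}. Anomaly matching leaves their coefficients free. Eqs.~(\ref{P})--(\ref{K}) compute all of them from the Green function of a one-dimensional operator. In model building, the KK couplings can therefore be read from the CS term alone only for modes that do not resolve the fermion profile.

Three limitations should be noted. We have computed the term of dimension four in the $D=4$ sense, so its use for an on-shell KK mode requires fermions heavier than that mode, which the kernel $m$ can provide. The bound (\ref{bound}) is proved for $m=0$ only, whereas eqs.~(\ref{main}) and (\ref{half}) hold with $m$ included. Finally, global phases in topologically nontrivial backgrounds \cite{WY} lie outside the present derivation.

\end{document}
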